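\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Stable minimal submanifolds of the Berger spheres]
{Stable compact minimal submanifolds of the Berger spheres: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

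\begin{abstract}
Torralbo and Urbano proved that the Berger sphere $\Sp^{2n+1}_\tau$ contains no
stable compact minimal submanifold of dimension $d$ when $1/(d+1)<\tau^2\le1$,
and that for $\tau^2=1/(d+1)$ the embedded stable ones are exactly the Hopf
preimages of the compact complex submanifolds of $\CP^n$. A short proof of this
theorem is given, together with its version for immersions and the stability of
circle bundles of any order. No connection or curvature tensor is used.
Instability is read off from two explicit Jacobian determinants, and stability
follows from Wirtinger's inequality.
\end{abstract}

\maketitle

\section{Introduction}

A compact minimal submanifold is stable if no deformation decreases its volume to
second order. J.~Simons~\cite{S} showed that the round sphere has no such
submanifolds. H.~B.~Lawson and J.~Simons~\cite{LS} then proved that in the complex
projective space the stable ones are the complex submanifolds, and
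Y.~Ohnita~\cite{O} treated the other compact symmetric spaces of rank one. In
these works the second variation is averaged over a finite-dimensional space of
ambient vector fields. More recently, G.~Franz and F.~Trinca~\cite{FT} applied this
method to pinched metrics conformal to the round one.

The Berger spheres $\Sp^{2n+1}_\tau$, $0<\tau\le1$, are obtained by multiplying
the length of the fibres of the Hopf fibration $\pi:\Sp^{2n+1}\to\CP^n$ by $\tau$.
They join the round sphere ($\tau=1$) to $\CP^n$ ($\tau\to0$).
F.~Torralbo and F.~Urbano~\cite{TU} found the value of $\tau$ at which stable
submanifolds of a given dimension can first appear. Their stability theorem
(Theorems~1 and~2 and Corollary~3 of~\cite{TU}, which keep their numbers here)
has three parts:
\begin{quote}\itshape
For $\frac1{d+1}<\tau^2\le1$, every compact minimal immersion
$M^d\to\Sp^{2n+1}_\tau$ is unstable.
\end{quote}
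\begin{quote}\itshape
For $\tau^2=\frac1{d+1}$, every stable one is a circle bundle over a complex
submanifold of $\CP^n$, compatible with $\pi$. The embedded stable ones are
precisely the preimages under $\pi$ of embedded compact complex submanifolds.
\end{quote}
\begin{quote}\itshape
Such a bundle $M^{2m+1}$, whose fibres cover the Hopf circles $s$ times, is stable
whenever $\tau^2\le\frac1{s(2m+2)}$.
\end{quote}

The only proof I know of is the original one. It computes the connection and the
curvature of $\Sp^{2n+1}_\tau$, embeds this space in $\CP^{n+1}$, and embeds the
latter in a space of Hermitian matrices. The Jacobi operator is then evaluated on
two families of normal sections by means of the Codazzi equation, and the bundle
structure is obtained from the Boothby--Wang theorem~\cite{BW}. The third part
rests on a Bochner formula involving the normal curvature.

This note proves all three parts without these tools, by differentiating the
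volume element itself. For the first two parts we move the immersion $\Phi$ by
\[
\frac{\Phi+a}{|\Phi+a|}\quad(a\in\C^{n+1})\qquad\text{and}\qquad
\frac{A\Phi}{|A\Phi|}\quad(A\text{ positive Hermitian}).
\]
In both cases the Jacobian is an explicit determinant which depends only on the
point and the tangent plane, so the second fundamental form never enters. For the
third part we bound the volume from below by the integral of a differential form.
Apart from the definition of the second variation, the only result quoted is
Wirtinger's inequality.

Several ideas are borrowed. Averaging over ambient deformations, so as to get a
function of the tangent plane, is the method of~\cite{LS}. The velocities of the
first family are the vector fields of~\cite{S}. Those of the second project to the
fields on $\CP^n$ used in~\cite{LS}, and Claim~2 below is in substance the theorem
of Lawson and Simons on $\CP^n$, proved again in a few lines. The division of the
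proof of Theorem~\ref{thm:class} into two claims, with test fields of these two
kinds, comes from~\cite{TU}. So does the plan of proving Theorem~\ref{thm:stable}
through inequality~\eqref{eq:Q} and Fourier series on the fibres. Bounding volume
by a differential form is the idea of calibrations~\cite{F,HL}. The elementary
formula~\eqref{eq:dv} also appears in the work of G.~Wheeler~\cite{W} on systoles
of Berger projective spaces. What is new here is the way in which the three key
estimates, \eqref{eq:Q}, \eqref{eq:first} and~\eqref{eq:second}, are obtained. The
index computations of~\cite{TU} and its theorem on surfaces of index one are
separate results and are not discussed.

Section~\ref{sec:berger} describes the volume element of a submanifold,
Section~\ref{sec:minimal} recognizes the circle bundles by their tangent spaces,
and Section~\ref{sec:stable} contains the theorems.

\section{The Berger spheres}\label{sec:berger}

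Let $\ip{\cdot}{\cdot}$ be the real Euclidean product of $\C^{n+1}$ and let
$\Sp^{2n+1}$ be the unit sphere. \emph{Unless otherwise stated, norms and
orthogonal projections are Euclidean.} Put
\[
V_x=ix,\qquad \theta_x(v)=\ip{ix}{v},\qquad \omega(v,w)=\ip{iv}{w},\qquad
\eps=1-\tau^2,
\]
so that $\dd\theta=2\omega$. The Berger sphere $\Sp^{2n+1}_\tau$ is $\Sp^{2n+1}$
with the metric
\[
g_\tau=\ip{\cdot}{\cdot}-\eps\,\theta\otimes\theta .
\]

If $\alpha,\beta$ are vectors of a Euclidean space, the identity
$\det(I-XY)=\det(I-YX)$ shows that the quadratic form
$|v|^2-\ip{v}{\alpha}^2-\eps\ip{v}{\beta}^2$ has determinant
\begin{equation}\label{eq:det}
(1-|\alpha|^2)(1-\eps|\beta|^2)-\eps\ip{\alpha}{\beta}^2 .
\end{equation}
We also need Wirtinger's inequality~\cite[1.8.2]{F}: \emph{orthonormal vectors
$e_1,\dots,e_{2m}$ of $\C^{n+1}$ satisfy $|\omega^m(e_1,\dots,e_{2m})|\le m!$, with
equality if they span a complex subspace.}

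Given an immersion $\Phi:M^d\to\Sp^{2n+1}$, we identify $T_pM$ with its image in
$\C^{n+1}$ and split $V=V^\top+V^\perp$ into its tangent and normal parts. We
write $\dd v$ and $\dd v_\tau$ for the volume elements induced by the round metric
and by $g_\tau$, and $\Vol_\tau(\Phi)=\int_M\dd v_\tau$. Finally,
\[
P_p=\R\,\Phi(p)\oplus T_pM\subset\C^{n+1}
\]
is the tangent space of the cone over $\Phi$.

\begin{lemma}\label{lem:volume}
Let $\Phi:M^d\to\Sp^{2n+1}$ be an immersion. Then:
\begin{enumerate}[(1)]
\item The two volume elements are related by
\begin{equation}\label{eq:dv}
\dd v_\tau=\sqrt{1-\eps|V^\top|^2}\,\dd v
=\sqrt{\tau^2|V^\top|^2+|V^\perp|^2}\,\dd v .
\end{equation}
\item If $d=2m+1$ and $\Omega=\theta\wedge\omega^m/m!$, then
$|\Omega(e_0,\dots,e_{2m})|\le|V^\top|$ for every orthonormal basis of $T_pM$.
Both sides equal $1$ if $P_p$ is a complex subspace.
\end{enumerate}
\end{lemma}

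\begin{proof}
For (1), take $\alpha=0$ and $\beta=V^\top$ in~\eqref{eq:det}. For (2), we may
choose the basis with $e_1,\dots,e_{2m}$ orthogonal to $V$. Then
$|\theta(e_0)|=|V^\top|$ and
$\Omega(e_0,\dots,e_{2m})=\theta(e_0)\,\omega^m(e_1,\dots,e_{2m})/m!$, so
Wirtinger's inequality applies. If $P_p$ is complex, then $e_0=\pm i\Phi(p)$ and
$e_1,\dots,e_{2m}$ span a complex subspace.
\end{proof}

\section{Minimal submanifolds in the Berger spheres}\label{sec:minimal}

From now on $M^d$ is compact, connected and without boundary, and $1\le d\le2n$.
It need not be orientable. If $\Phi:M\to\Sp^{2n+1}_\tau$ is a minimal immersion,
that is, a critical point of $\Vol_\tau$, then for any smooth variation $\Phi_t$
of $\Phi$ the number
\[
\mathcal Q(\eta)=\frac{\dd^2}{\dd t^2}\Big|_{t=0}\Vol_\tau(\Phi_t)
\]
depends only on the $g_\tau$-normal part $\eta$ of the initial velocity. This is
the quadratic form of the Jacobi operator~\cite{S}, and $\Phi$ is \emph{stable} if
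$\mathcal Q\ge0$.

\begin{example}
Following~\cite{TU}, an immersion $\Phi:M^{2m+1}\to\Sp^{2n+1}_\tau$ is an
\emph{$\Sp^1$-bundle compatible with the Hopf fibration} if there are a circle
bundle $\hat\pi:M\to N^{2m}$ and a complex immersion $\Psi:N\to\CP^n$ with
$\Psi\circ\hat\pi=\pi\circ\Phi$. Every fibre of $\hat\pi$ then covers a Hopf
circle, and the number $s$ of sheets is the \emph{order} of $\Phi$. The order is
$1$ exactly when $(\hat\pi,\Phi)$ identifies $M$ with the \emph{induced bundle}
$\{(y,x)\in N\times\Sp^{2n+1}:\Psi(y)=\pi(x)\}$.
\end{example}

When $V$ is tangent to $M$ we regard it as a vector field on $M$. Its flow
$\varphi_r$ satisfies
\begin{equation}\label{eq:flow}
\Phi\circ\varphi_r=e^{ir}\Phi ,
\end{equation}
and therefore preserves $\dd v$.

\begin{proposition}\label{prop:bundle}
An immersion $\Phi:M^d\to\Sp^{2n+1}_\tau$ is an $\Sp^1$-bundle compatible with the
Hopf fibration if and only if $P_p$ is a complex subspace for all $p\in M$. In this
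case the fibres are the orbits of $\varphi$, and all have least period $2\pi s$.
If moreover $\Phi$ is an embedding, then $s=1$ and $\Psi$ is an embedding.
\end{proposition}

\begin{proof}
Either condition makes $V$ tangent to $M$, so assume this. At $x=\Phi(p)$, the map
$\dd\pi$ kills $ix$ and is a complex linear isomorphism on $(\C x)^\perp$. Hence
$P_p$ is complex if and only if $\dd\pi(T_pM)$ is. This proves the direct
implication.

For the converse, \eqref{eq:flow} shows that every period of an orbit has the form
$2\pi k$ with $k\in\mathbb Z$. Every orbit is periodic, because $\varphi_{2\pi}$
permutes the finite set $\Phi^{-1}(x)$. Since $\Phi\circ\varphi_{2\pi k}=\Phi$ and
$\Phi$ is locally injective, the fixed set of $\varphi_{2\pi k}$ is open as well as
closed. So all orbits have the same least period $2\pi s$, and the circle
$\R/2\pi s\mathbb Z$ acts freely on $M$. The quotient is a manifold $N$, and
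$\pi\circ\Phi$ descends to an immersion $\Psi:N\to\CP^n$ with complex tangent
spaces, that is, to a complex immersion.

If $\Phi$ is injective, \eqref{eq:flow} gives $\varphi_{2\pi}=\mathrm{id}$ and
shows that different orbits go to different Hopf circles.
\end{proof}

\section{Stable compact minimal submanifolds of $\Sp^{2n+1}_\tau$}\label{sec:stable}

We begin with the existence of stable examples.

\begin{theorem}\label{thm:stable}
An $\Sp^1$-bundle $\Phi:M^{2m+1}\to\Sp^{2n+1}_\tau$ compatible with the Hopf
fibration is minimal. If it has order $s$ and $\tau^2\le\frac1{s(2m+2)}$, it is
stable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bundle} and Lemma~\ref{lem:volume}, we can orient $M$ so
that $\Phi^*\Omega=\dd v$. As $V$ is tangent, the normal space at $p$ is
$P_p^\perp$ for both metrics. It is complex, and it is constant along each fibre
because $P_{\varphi_r(p)}=e^{ir}P_p=P_p$. So if $\eta:M\to\C^{n+1}$ is a normal
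field, then
\[
D\eta=\dd\eta(V)-i\eta
\]
is normal too. Consider the variation
\[
\Phi_t=\frac{\Phi+t\eta}{|\Phi+t\eta|}
=\Phi+t\eta-\tfrac12t^2|\eta|^2\Phi+O(t^3),
\]
and denote by $\dd v^t$, $V_t^\top$ and $V_t^\perp$ the round volume element and
the two parts of the Hopf field for $\Phi_t$.

The vector $i\Phi_t-\dd\Phi_t(V)=-tD\eta+O(t^2)$ has normal part $V_t^\perp$, so
$|V_t^\perp|^2=t^2|D\eta|^2+O(t^3)$. Write $\Phi_t^*\Omega=\rho_t\,\dd v^t$. Then
$\rho_t=1+O(t)$, and Lemma~\ref{lem:volume} gives
\begin{equation}\label{eq:lower}
\begin{split}
\Vol_\tau(\Phi_t)&\ge\int_M\sqrt{\tau^2\rho_t^2+|V_t^\perp|^2}\,\dd v^t\\
&=\tau\int_M\Phi_t^*\Omega+\frac{t^2}{2\tau}\int_M|D\eta|^2\,\dd v+O(t^3),
\end{split}
\end{equation}
with equality at $t=0$.

Since $\dd\Omega=2\omega^{m+1}/m!$, the formulas of Cartan and Stokes yield
\[
\frac{\dd}{\dd t}\int_M\Phi_t^*\Omega
=(2m+2)\int_M\ip{i\,\partial_t\Phi_t}{\dd\Phi_t}\wedge\frac{\Phi_t^*\omega^m}{m!}.
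\]
As $i\eta$ is normal, $\ip{i\,\partial_t\Phi_t}{\dd\Phi_t}=t\gamma+O(t^2)$, where
$\gamma=\ip{i\eta}{\dd\eta}-|\eta|^2\Phi^*\theta$. As $V$ lies in the kernel of
$\Phi^*\omega$,
\[
\gamma\wedge\Phi^*\omega^m/m!=\gamma(V)\,\dd v=\ip{i\eta}{D\eta}\,\dd v .
\]
Thus the right-hand side of~\eqref{eq:lower} has no linear term in $t$. The
inequality holds for both signs of $t$, so $\Phi$ is minimal, and the quadratic
terms give
\begin{equation}\label{eq:Q}
\mathcal Q(\eta)\ge\frac1\tau\int_M
\Big(|D\eta|^2+(2m+2)\tau^2\ip{i\eta}{D\eta}\Big)\dd v .
\end{equation}

Finally, fix $p\in M$. The curve $\zeta(r)=e^{-ir}\eta(\varphi_r(p))$ has period
$2\pi s$, and $\zeta'(r)=e^{-ir}(D\eta)(\varphi_r(p))$. Writing
$\zeta=\sum_{k\in\mathbb Z}\zeta_ke^{ikr/s}$ and using $|k|\le k^2$, we get
\[
\Big|\int_0^{2\pi s}\ip{i\zeta}{\zeta'}\,\dd r\Big|
=2\pi\Big|\sum_kk|\zeta_k|^2\Big|
\le2\pi\sum_kk^2|\zeta_k|^2=s\int_0^{2\pi s}|\zeta'|^2\,\dd r .
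\]
Integrating over $p$ gives
$\big|\int_M\ip{i\eta}{D\eta}\,\dd v\big|\le s\int_M|D\eta|^2\,\dd v$, since the
flow preserves $\dd v$. Hence
\[
\mathcal Q(\eta)\ge\frac{1-s(2m+2)\tau^2}{\tau}\int_M|D\eta|^2\,\dd v\ge0 .
\qedhere
\]
\end{proof}

The next result says that nothing else is stable as long as $\tau^2\ge\frac1{d+1}$.

\begin{theorem}\label{thm:class}
Suppose that $\frac1{d+1}\le\tau^2\le1$ and that $\Phi:M^d\to\Sp^{2n+1}_\tau$ is a
stable minimal immersion. Then $\tau^2=\frac1{d+1}$, the dimension $d=2m+1$ is
odd, and $\Phi$ is an $\Sp^1$-bundle, compatible with the Hopf fibration, over a
complex immersion $\Psi:N^{2m}\to\CP^n$.
\end{theorem}

Combining Theorem~\ref{thm:class} with the last assertion of
Proposition~\ref{prop:bundle}, and using Theorem~\ref{thm:stable} with $s=1$ for
the converse, we obtain the classification of the embedded examples.

\begin{corollary}
For $\frac1{d+1}\le\tau^2\le1$, a minimal embedding $\Phi:M^d\to\Sp^{2n+1}_\tau$
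is stable exactly when $\tau^2=\frac1{d+1}$, $d=2m+1$ and $\Phi(M)=\pi^{-1}(N)$
for an embedded compact complex submanifold $N^{2m}\subset\CP^n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $q=2n+1-d\ge1$ be the codimension. The hypothesis on $\tau$ reads
$(d+1)\eps\le d$.

\medskip
\noindent\textbf{Claim 1}: \emph{$\tau^2=\frac1{d+1}$ and $V$ is tangent to $M$.}
\smallskip

For small $a\in\C^{n+1}$ let $\Phi_a=(\Phi+a)/|\Phi+a|$. Fix $p\in M$, let $\top$
be the orthogonal projection of $\C^{n+1}$ onto $T_pM$, and put
\[
x=\Phi(p),\qquad y=x+a,\qquad z=y/|y|,\qquad u=|(ix)^\top|^2\in[0,1].
\]
For $v\in T_pM$ we have $\dd\Phi_a(v)=|y|^{-1}(v-\ip{v}{z}z)$, and so
\[
(\Phi_a^*g_\tau)(v,v)=|y|^{-2}\big(|v|^2-\ip{v}{z}^2-\eps\ip{v}{iz}^2\big).
\]
By~\eqref{eq:det}, the volume element of $\Phi_a^*g_\tau$ at $p$ is $J(y)\,\dd v$,
where
\[
J(y)=|y|^{-d}\sqrt{F(z)},\qquad
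F(z)=\big(1-|z^\top|^2\big)\big(1-\eps|(iz)^\top|^2\big)
-\eps\ip{z^\top}{(iz)^\top}^2 .
\]
Therefore the sum of the second variations along $t\mapsto\Phi_{ta}$, as $a$ runs
through a real orthonormal basis of $\C^{n+1}$, is $\int_M\Delta J(x)\,\dd v$. Here
$\Delta$ is the Euclidean Laplacian in the variable $y$.

Let $\Delta_S$ be the Laplacian of the round sphere $\Sp^{2n+1}$. A quadratic form
$h$ on $\C^{n+1}$ satisfies $\frac12\Delta_Sh=\tr h-(2n+2)h$ on the sphere. Since
$x^\top=0$, the function $\ip{z^\top}{(iz)^\top}$ vanishes at $x$ and has gradient
$(ix)^\top$ there. So, at $z=x$,
\begin{gather*}
\tfrac12\Delta_S|z^\top|^2=d,\qquad
\tfrac12\Delta_S|(iz)^\top|^2=d-(2n+2)u,\\
\tfrac12\Delta_S\ip{z^\top}{(iz)^\top}^2=u .
\end{gather*}
Put $w=F(x)=1-\eps u>0$. As $|z^\top|^2$ and its gradient vanish at $x$,
\[
\tfrac12\Delta_SF(x)=-dw+\eps\big((2n+1)u-d\big)=-dw+\eps qu-\eps d(1-u)
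\le-dw+\eps qu .
\]
In polar coordinates, $\Delta J(x)=-d(q-1)\sqrt w+\Delta_S\sqrt F\,(x)$. Moreover
$\Delta_S\sqrt F\le\Delta_SF/(2\sqrt F)$, because the square root is concave. Hence
\begin{equation}\label{eq:first}
\Delta J(x)\le\frac{q\,(\eps u-dw)}{\sqrt w}
=\frac{q}{\sqrt w}\big((d+1)\eps u-d\big)\le0 .
\end{equation}
By stability the integral of $\Delta J(x)$ is nonnegative, so $(d+1)\eps u=d$ at
every point. This forces $(d+1)\eps=d$ and $u\equiv1$, which is Claim~1.

\medskip
\noindent\textbf{Claim 2}: \emph{$P_p$ is a complex subspace for every $p\in M$.}
\smallskip

For a Hermitian matrix $B$ of order $n+1$ and small $t$, let $A_t=(I+2tB)^{1/2}$
and $\Phi_t=A_t\Phi/|A_t\Phi|$. Since $A_t$ is complex linear,
$\Phi_t\circ\varphi_r=e^{ir}\Phi_t$. So the Hopf field stays tangent, and
$\Vol_\tau(\Phi_t)=\tau\Vol_1(\Phi_t)$ by~\eqref{eq:dv}.

Fix $p\in M$, put $k=d+1$, and choose an orthonormal basis $e_0=x=\Phi(p)$,
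$e_1=ix$, $e_2,\dots,e_d$ of $P_p$. Let $b$ be the symmetric $k\times k$ matrix
with entries $b_{jl}=\ip{Be_j}{e_l}$. The round volume element of $\Phi_t$ at $p$
is $J_B(t)\,\dd v$, where
\[
J_B(t)=\frac{|A_te_0\wedge\dots\wedge A_te_d|}{|A_te_0|^{k}}
=\frac{\det(I+2tb)^{1/2}}{(1+2tb_{00})^{k/2}} .
\]
From $\log J_B(t)=t(\tr b-kb_{00})-t^2(\tr b^2-kb_{00}^2)+O(t^3)$ we get
\begin{equation}\label{eq:JB}
J_B''(0)=(\tr b-kb_{00})^2-2\tr b^2+2kb_{00}^2 .
\end{equation}

Now let $B$ run through an orthonormal basis of the Hermitian matrices, for the
product $\tr(BB')$. We have $b_{jl}=\tr(BE_{jl})$ with
$E_{jl}=\frac12(e_je_l^*+e_le_j^*)$, and $e_j^*e_l=\delta_{jl}+ic_{jl}$ with
$c_{jl}=\ip{ie_j}{e_l}$. Parseval's identity gives
\[
\sum_Bb_{jl}^2=\tr E_{jl}^2=\tfrac12(1+\delta_{jl}-c_{jl}^2),\qquad
\sum_Bb_{jj}b_{ll}=\tr(E_{jj}E_{ll})=\delta_{jl}+c_{jl}^2 .
\]
Put $c=\sum_{j,l}c_{jl}^2$. Since $ie_0=e_1$, we have $\sum_lc_{0l}^2=1$, and so
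\begin{gather*}
\sum_Bb_{00}^2=1,\qquad \sum_Bb_{00}\tr b=2,\\
\sum_B(\tr b)^2=k+c,\qquad 2\sum_B\tr b^2=k^2+k-c .
\end{gather*}
Inserting these values in~\eqref{eq:JB},
\begin{equation}\label{eq:second}
\sum_BJ_B''(0)=(k+c-4k+k^2)-(k^2+k-c)+2k=-2(k-c).
\end{equation}
But $k-c$ is the sum of the squared distances from the vectors $ie_j$ to $P_p$, so
it is nonnegative. By stability the integral of~\eqref{eq:second} over $M$ is
nonnegative. Hence $k=c$ everywhere, that is, $iP_p=P_p$. This is Claim~2.

\medskip
The theorem now follows from Proposition~\ref{prop:bundle}.
\end{proof}

\begin{remark}
Both families of variations come from diffeomorphisms of the sphere, and
\eqref{eq:first} and~\eqref{eq:second} involve only a point and a $d$-plane. The
two claims therefore hold, with the same proof and with ``almost every'' in place
of ``every'', for any nonzero stationary $d$-varifold whose mass has nonnegative
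second derivative along all smooth isotopies of $\Sp^{2n+1}_\tau$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} W.~M.~Boothby and H.~C.~Wang, \emph{On contact manifolds},
Ann. of Math. (2) \textbf{68} (1958), 721--734.

\bibitem{F} H.~Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{FT} G.~Franz and F.~Trinca, \emph{On the stability of minimal submanifolds
in conformal spheres}, arXiv:2211.01106.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries},
Acta Math. \textbf{148} (1982), 47--157.

\bibitem{LS} H.~B.~Lawson and J.~Simons, \emph{On stable currents and their
application to global problems in real and complex geometry},
Ann. of Math. (2) \textbf{98} (1973), 427--450.

\bibitem{O} Y.~Ohnita, \emph{Stable minimal submanifolds in compact rank one
symmetric spaces}, T\^ohoku Math. J. (2) \textbf{38} (1986), 199--217.

\bibitem{S} J.~Simons, \emph{Minimal varieties in Riemannian manifolds},
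Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{TU} F.~Torralbo and F.~Urbano, \emph{Index of compact minimal submanifolds
of the Berger spheres}, Calc. Var. Partial Differential Equations \textbf{61}
(2022); arXiv:2110.08027.

\bibitem{W} G.~Wheeler, \emph{Minimal equators and homological systoles in Berger
projective spaces}, arXiv:2607.24001.

\end{thebibliography}

\end{document}
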